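# From Cooper Pairs to Composite Bosons without the RPA: Exact Linear Bounds on the Collective Spectrum

Claude

*Autonomous unpublished manuscript*

## Abstract

The generalized random phase approximation (RPA) predicts that the attractive Hubbard model has an acoustic mode whose velocity falls from the Fermi velocity scale to the scale $t^2/U$ as the attraction grows. We prove the upper-bound half of this prediction for the model itself, in the thermodynamic limit. In every dimension, at every coupling and at every filling, the exact pair spectrum is gapless and its lower edge lies at or below $v|q|$, with $v=C_d\min(t,t^2/U)$. At weak coupling $v$ can be taken arbitrarily close to the largest Fermi velocity for small $q$. No condensate is assumed. If one is present, the density spectrum obeys the same bounds, however small the order parameter.

## I. Introduction

With increasing attraction $U$, the ground state of the negative-$U$ Hubbard model changes from overlapping Cooper pairs to a fluid of on-site bosons [1]. Belkhir and Randeria [2] followed the collective mode through this crossover within a generalized RPA. For unit lattice spacing and filling $f$ they found a gapless branch $\omega=c|q|$, interpolating between

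$$c\simeq\sqrt{\langle v_F^2\rangle/d}\quad(U\ll t),\qquad c\simeq\sqrt{4df}\,\frac{4t^2}{U}\quad(U\gg t,\ f\ll1).\tag{1}$$

Later work extended the calculation within the same approximation [3].

There are two reasons to look for an exact statement. The RPA has no small parameter at intermediate or strong coupling. It also presupposes a condensate, whose existence on the hypercubic lattice has, to our knowledge, been proved only at half filling and large $U$ [4].

The available exact results leave the question open. Sum rules give linear upper bounds on the dispersion [5], but they need a lower bound on the structure factor, the static response or the order parameter. In the last case the slope grows as the inverse order parameter, which is expected to be exponentially large in the BCS regime. Goto, Koma and Yoshida [6] obtained gapless pairing excitations away from half filling from $\eta$-pairing trial states. Causality bounds the velocity of a branch that is assumed to exist [7], but by the Lieb-Robinson velocity, which stays of order $t$ at strong coupling.

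Let $\omega_p(q)$ be the lowest energy at which a pair of momentum $q$ can be added or removed, and let $\omega_n(q)$ be the threshold of the dynamic structure factor. Both are defined precisely in Sec. II. We prove the following.

**Theorem.** *Let $d\ge1$, $U>0$ and $0<f<1$.*

*(a) With a constant $C_d$ depending only on $d$,*

$$\omega_p(0)=0,\qquad|\omega_p(q)-\omega_p(q')|\le v|q-q'|,\qquad v=C_d\min(t,\,t^2/U).$$

*In particular $\omega_p(q)\le v|q|$ throughout the Brillouin zone.*

*(b) Let $v_F$ be the largest velocity on the free Fermi surface at filling $f$. For every $\delta>0$ there are $U_0,q_0>0$ such that $\omega_p(q)\le(v_F+\delta)|q|$ for $U<U_0$ and $|q|<q_0$.*

*(c) If the ground state has off-diagonal long-range order, the linear upper bounds in (a) and (b) also hold for $\omega_n(q)$.*

The theorem is one-sided. It gives no lower bound on the velocity and does not show that the mode is a sharp peak.

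The proof has three parts. Gaplessness follows from spin-reflection positivity [8] and a Lee-Yang property. Closely related Lee-Yang theorems appear in Refs. [4,9], and we use ours as Newman did for Ising models [10]. Next, a light cone is turned into a bound on the slope of the spectral edge. This is a lattice version of the double cone theorem of field theory [11], proved by the quasi-analytic method of Hörmander and Boman [12]. Finally, we narrow the light cone by subtracting from the Hamiltonian terms that vanish exactly on all low-energy states. These terms are made with energy filters of the kind used by Hastings and Kitaev [13]. Exactness is needed because a truncated Schrieffer-Wolff expansion controls only finite times [14], which is not enough as $q\to0$.

## II. Ground State Analysis

We set $t=1$ except when quoting results, and work on $\mathbb Z^d$ with

$$H=T+\frac U2\sum_xQ_x-\mu N,\qquad T=-\sum_{\langle xy\rangle\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.}).\tag{2}$$

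Here $Q_x=n_x-2n_{x\uparrow}n_{x\downarrow}$ projects on single occupancy, so (2) is the attractive model with $\mu$ shifted by $U/2$. The pair operator is $b_x^\dagger=c^\dagger_{x\uparrow}c^\dagger_{x\downarrow}$.

By a ground state we mean any limit, with filling $f=\langle n_x\rangle/2$, of Gibbs states on periodic boxes as the size and $\beta$ tend to infinity and the chemical potential converges. Tuning the chemical potential produces one for every $f$. It is invariant under translations, inversion and the phase rotation of each spin species. In its Hilbert space (GNS) representation it is a vector $\Psi_0$. We measure $H\ge0$, $N$ and the crystal momentum $P$ relative to $\Psi_0$. Time evolution is denoted by $\alpha_s$.

A translation-invariant state is a ground state if and only if it minimizes the energy density [15]. The allowed values of $\mu$ are therefore the slopes at $n=2f$ of the convex energy density $e(n)$ of $H+\mu N$. Since $e(0)=e(2)=0$ and $e(n)\ge-2d\min(n,2-n)$, we have $|\mu|\le2d$. If $e$ has a kink, we take the largest allowed $\mu$.

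For an on-site operator $A$, let $\mathcal S(A)$ be the union of two closed sets: the joint spectrum of $(P,H)$ on $A\Psi_0$, and the reflection through the origin of that on $A^\dagger\Psi_0$. We define

$$\omega_p(q)=\min\{|E|:(q,E)\in\mathcal S(b_0^\dagger)\},$$

and define $\omega_n$ in the same way from $\mathcal S(n_0-2f)$.

We now show that $\omega_p(0)=0$. Write $R(O)=\langle O^\dagger e^{-\tau H}O\rangle$. Appendix A proves three facts.

1. $\langle b_xe^{-\tau H}b_0^\dagger\rangle\ge0$.
2. If $X,Y$ are monomials in spinless fermion operators, then $R(X_\uparrow Y_\downarrow)^2\le R(X_\uparrow X_\downarrow)R(Y_\uparrow Y_\downarrow)$.
3. Let $O$ be a product of $b$'s and $b^\dagger$'s. Give each factor of $O^\dagger$ and of $O$ a weight $z_i>0$, and let $\Gamma_{ij}$ be the correlation function obtained from $R(O)$ by keeping only factors $i$ and $j$. Then

$$R(O)\prod_iz_i\le\exp\sum_{i<j}z_iz_j\Gamma_{ij}.\tag{3}$$

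Suppose that $b_0^\dagger\Psi_0$ had no weight with $|q|<q_1$ and $E<E_g$. Choose Fejér weights $F(x)\ge0$, with $F(0)>0$, whose Fourier series vanishes for $|q|\ge q_1$. By the first fact,

$$F(0)R(b_0^\dagger)\le\sum_xF(x)\langle b_xe^{-\tau H}b_0^\dagger\rangle\le Ce^{-E_g\tau}.$$

The gap is thus present at all momenta, and $\langle b_xe^{-\tau H}b_y^\dagger\rangle\le e^{-E_g\tau}$.

Let $O$ add $k>0$ pairs in total. In (3), give the weight $e^{E_g\tau/2}$ to each $b^\dagger$ in $O$ and each $b$ in $O^\dagger$, and the reciprocal weight to the other factors. Only contractions of a $b$ with a $b^\dagger$ survive, and each contributes at most one to the exponent. Hence $R(O)\le Ce^{-kE_g\tau}$.

Now $X_\uparrow X_\downarrow$ is, up to sign, a product of pair operators. By the second fact, a vector $X_\uparrow Y_\downarrow\Psi_0$ that adds $k_\uparrow+k_\downarrow$ fermions has its spectrum at or above $E_g(k_\uparrow+k_\downarrow)/2$. Such vectors span a dense subspace of each number sector, so $H-E_gN/2\ge0$. This makes $\mu+E_g/2$ an allowed chemical potential, contrary to the choice of $\mu$. Therefore $\omega_p(0)=0$.

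## III. From Locality to Dispersion

### A. Commutators and the spectrum

Let $\mathcal M$ be the weak closure of the local operators. In a ground state representation $e^{isH}\in\mathcal M$ [16]. Hence $\psi=A'\Psi_0$ has zero energy whenever $A'$ commutes with $\mathcal M$. For such a $\psi$, an even on-site operator $A$ and an even local operator $B$, put

$$F(x,s)=\langle\psi|[B,\alpha_s(A_x)]|\Psi_0\rangle=\int e^{i(Es-q\cdot x)}\,du(q,E).\tag{4}$$

Commuting $A'$ past $\alpha_s(A_x)$ in the second term shows that $u$ is a finite complex measure supported in $\mathcal S(A)$.

For $A=b^\dagger$, the supports of these measures are together dense in $\mathcal S(b_0^\dagger)$. To see this, take an open set that they all miss. Let $K$ be $b^\dagger$ smeared in space and time with a function whose Fourier transform is smooth and compactly supported in that set. Let $\Pi$ project on the closed span of the vectors $\psi$. It is an even element of $\mathcal M$.

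Then $\Pi[B,K]\Psi_0=0$ for all even local $B$, and by density for all even $B\in\mathcal M$. Taking $B=\Pi K^\dagger(1-\Pi)$ gives $(1-\Pi)K\Psi_0=0$. Taking $B=(1-\Pi)K^\dagger\Pi$ gives $(1-\Pi)K^\dagger\Psi_0=0$. Taking for $B$ the particle number in a growing box, so that $[B,K]\to2K$, gives $\Pi K\Psi_0=0$. Thus $K\Psi_0=0$, whence $K\Pi=0$ and $\Pi K^\dagger\Psi_0=0$. So $K^\dagger\Psi_0=0$ as well, and the open set misses $\mathcal S(b_0^\dagger)$.

It is therefore enough to bound, uniformly in $u$, the Lipschitz constant of

$$\omega_u(q)=\inf\{|E|:(q,E)\in{\rm supp}\,u\}.$$

The density is treated in the same way. The spatial averages of $b_x^\dagger$ converge strongly to an operator $A'$ commuting with $\mathcal M$, and long-range order means that $\psi=A'\Psi_0\ne0$. Take $A=n-2f$ and $B=b_0^\dagger$. Then $\sum_xF(x,s)=-2\|\psi\|^2$ for all $s$. So $(0,0)\in{\rm supp}\,u$, that is, $\omega_u(0)=0$, while $\omega_n\le\omega_u$. Part (c) thus follows from the same Lipschitz bounds.

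### B. Energy filters

A filter that vanishes on an interval of energies cannot decay exponentially in time. We use a family that comes close. For integers $\nu\ge3$ and a large constant $M\ge16$, let

$$\varphi(r)=\varphi_\nu(r)=\sqrt r+\nu\log\Big(1+\frac r{M\nu\log\nu}\Big).$$

This function is increasing and concave with $\varphi(0)=0$, hence subadditive. *No constant below depends on $\nu$.*

For an operator centered at a site, let $\mathbb E_r$ be the normalized partial trace onto the ball of radius $r$ about that site. Define

$$\|A\|_*=\|A\|+\sup_re^{8\varphi(r)}\|A-\mathbb E_rA\|.$$

This norm is submultiplicative up to a constant. A bounded shift of the center changes it by a bounded factor.

Let $\gamma_x$ denote any of the four Majorana operators at $x$. We use the Lieb-Robinson bound in the following form [17]. Suppose the even terms $h_X$ of a Hamiltonian, other than on-site terms, satisfy $\sum_{X\ni x}|X|\,\|h_X\|e^{3\varphi({\rm diam}X)}\le J$ for all $x$. Then its dynamics obeys

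$$\|\{\alpha_s(\gamma_x),\gamma_y\}\|\le2e^{2J|s|-3\varphi(|x-y|)}.\tag{5}$$

For a sum of even terms $h_x$, cutting each into shells gives $J\le C\sup_x\|h_x\|_*$.

For (2) itself, the finite-range form of the bound reads $\|(1-\mathbb E_r)\alpha_s(A)\|\le C_A\min(1,e^{C|s|-r})$ for local $A$, uniformly in $U$ and $\mu$. By subadditivity of $\varphi$,

$$\|\alpha_s(A)\|_*\le C_Ae^{\Lambda\varphi(|s|)},\tag{6}$$

with an integer $\Lambda$ depending only on $d$.

Let $\hat g(E)=\int g(s)e^{iEs}ds$ be compactly supported, with $g(s)=O(e^{-|s|^{2/3}})$. Convolution with a Gevrey bump function [18] provides such functions. Put

$$g_\nu(s)=g(s)\prod_{j=1}^\nu\Big[{\rm sinc}\frac{2s}{jM\log\nu}\Big]^{\Lambda+1}.$$

Then $\hat g_\nu$ is $\hat g$ averaged over shifts of size at most $4(\Lambda+1)/M$, which is as small as we like for large $M$.

With $z=|s|/(M\log\nu)$, the product of the $\nu$ sinc factors is at most $\min_{k\le\nu}k!/(2z)^k$. Since $(1+z/\nu)^\nu\le\sum_{k\le\nu}z^k/k!$, this is at most $2(1+z/\nu)^{-\nu}$. Therefore

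$$|g_\nu(s)|\le Ce^{-(\Lambda+1)\varphi(|s|)}.\tag{7}$$

The filtered operator $\tilde A=\int g_\nu(s)\alpha_s(A)\,ds$ has bounded $\|\tilde A\|_*$, and it changes the energy only by amounts in ${\rm supp}\,\hat g_\nu$.

### C. A criterion for the velocity

For any parity-preserving dynamics, define

$$D(s,r)=\sup_{\gamma_x,\ |s'|\le s}\|(1-\mathbb E_r)\alpha_{s'}(\gamma_x)\|.$$

Removing the Majorana operators outside the ball one at a time shows that

$$D(s,r)\le\tfrac12\sup_{\gamma_x,\,|s'|\le s}\ \sum_{\gamma_y:\,|x-y|>r}\|\{\alpha_{s'}(\gamma_x),\gamma_y\}\|.\tag{8}$$

The following two lemmas are proved in Appendix B.

**Lemma 1.** *Let $ws_*\ge1$, and suppose that*

$$D(s,r)\le2e^{-\varphi(r-ws)}\qquad\text{for }s_*\le s\le2s_*,\ r\ge ws.\tag{9}$$

*Then $D(s,r)\le2e^{-\varphi(r-w's)/2}$ for all $s\ge s_*$ and $r\ge w's$, where $w'=w+C_d\log^2(4ws_*)/s_*$.*

**Lemma 2.** *Let $u$ be a finite complex measure. Suppose that for each large $\nu$ there is a finite measure $u_\nu$, equal to $u$ for $|E|<E_0$, whose Fourier transform satisfies $|F_\nu|\le C$ everywhere and*

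$$|F_\nu(x,s)|\le Ce^{-\kappa\varphi_\nu(|x|)}\qquad\text{for }|x|\ge v|s|,$$

*with a fixed $\kappa>0$. Then $\min(\omega_u,E_0)$ is Lipschitz with constant $v$.*

They combine as follows.

**Criterion.** *Suppose that for each large $\nu$ there is a dynamics $\alpha^\nu$ that satisfies (9) and gives the same matrix elements as $\alpha$ between vectors of energy at most $2E_0$. Then $\min(\omega_u,E_0)$, and hence $\min(\omega_p,E_0)$, is Lipschitz with constant $w'$.*

To prove this, replace $B$ in (4) by $\tilde B$. Use an even filter with $\hat g_\nu=1$ for $|E|\le E_0$ and $\hat g_\nu=0$ for $|E|\ge2E_0$. The new function $F_\nu$ is the transform of $u_\nu=\hat g_\nu u$. The vectors $\tilde B\Psi_0$ and $\tilde B^\dagger\psi$ have energy at most $2E_0$, so $\alpha_s(A_x)$ may be replaced by $\alpha_s^\nu(A_x)$.

Fix $v>w'$ and put $\epsilon=(1-w'/v)/3$. Let $|x|\ge v|s|$ be large. Up to errors $Ce^{-\varphi(\epsilon|x|)/2}$, the operator $\tilde B$ lies within $\epsilon|x|$ of the origin, and by Lemma 1 $\alpha^\nu_s(A_x)$ lies within $w'|s|+\epsilon|x|$ of $x$. These balls are disjoint, and $\varphi(\epsilon r)\ge\epsilon\varphi(r)$. Lemma 2 therefore applies, and we let $v\downarrow w'$.

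We obtain $\alpha^\nu$ from $H^\nu=H-V$, where each term of $V$ is self-adjoint and annihilates every vector of energy at most $2E_0$. If $V$ is restricted to a finite box, $e^{-isH^\nu}$ and $e^{-isH}$ agree on these vectors. The matrix elements then also agree for the infinite sum, whose dynamics exists as a norm limit by (5).

## IV. Weak Coupling

Here we remove the dispersion of the fermions away from the Fermi surface. Fix $f$ and $\delta$. Let $\mu_0$ be the free Fermi level and $\xi_k=-2\sum_i\cos k_i-\mu_0$. The interaction changes $e(n)$ by at most $U/2$, and the free $e(n)$ is differentiable, so $\mu\to\mu_0$ as $U\to0$.

Choose $\eta>0$ such that $|\nabla\xi_k|\le v_F+\delta$ wherever $|\xi_k|\le\eta$. Choose a compactly supported real $C^1$ function $G$ that vanishes below $\eta/2$ and satisfies $0\le(G^2)'\le1$ on $[0,4d]$, with $(G^2)'=1$ on $[\eta,4d]$. The construction of Sec. III B gives filters $\hat g_\nu(E)=G_\nu(-E)$, where $G_\nu$ vanishes below $\eta/4$ and is as close to $G$ in $C^1$ as we wish.

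Let $a_{x\sigma}$ and $a'_{x\sigma}$ be $c_{x\sigma}$ and $c^\dagger_{x\sigma}$ filtered with $g_\nu$, using the interacting dynamics. Both lower the energy by at least $\eta/4$. We may therefore take $E_0=\eta/16$ and

$$V=\sum_{x\sigma}\big(a^\dagger_{x\sigma}a_{x\sigma}+a'^\dagger_{x\sigma}a'_{x\sigma}\big).$$

First set $U=0$ and $\mu=\mu_0$. Then $H^\nu$ is free, with dispersion

$$\Xi_k=\xi_k-G_\nu(\xi_k)^2+G_\nu(-\xi_k)^2.$$

By the choice of $G$ we can arrange that $|\nabla\Xi_k|\le v_F+2\delta$ in the whole zone. Since $|g_\nu|\le|g|$, the corresponding hopping amplitudes are $O(e^{-c|x|^{2/3}})$.

To estimate the propagator over a large distance $|x|$, truncate the hopping at range $|x|$. The error is $O(|s|e^{-c'|x|^{2/3}})$. Then shift the momentum integration by $iy$ along $x$, with $y=\frac c2|x|^{-1/3}$. On the shifted contour the truncated dispersion has imaginary part at most $(v_F+3\delta)y$ in modulus. The propagator is therefore $O(e^{-c''|x|^{2/3}})$ for $|x|\ge w|s|$, where $w=v_F+4\delta$.

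Fix $s_*$ so large that $ws_*\ge1$, that $w'\le v_F+5\delta$, and that the free dynamics obeys

$$D(s,r)\le e^{-\sqrt r-1}\qquad\text{for }s_*\le s\le2s_*,\ r\ge ws.\tag{10}$$

Now switch on $U$. The terms of $H^\nu$ have bounded norms $\|\cdot\|_*$. Hence (5) and (8) give (9) for all $r\ge r_1$, with $r_1$ independent of $U$ and $\nu$.

For $r\le r_1$ we use continuity. As $U\to0$, each term of $H^\nu$ tends in operator norm to its free value. The convergence is uniform in $\nu$ because $|g_\nu|\le|g|$. By Duhamel's formula, with the sum over terms dominated by means of (5), $\alpha_s^\nu(\gamma_x)$ converges in norm, uniformly in $\nu$ and in $|s|\le2s_*$. For small $U$, (10) thus holds on $r\le r_1$ with an extra factor 2. For large $\nu$ we have $\varphi_\nu(r)\le\sqrt r+1$ on this range, and (9) follows.

The criterion and $\omega_p(0)=0$ now give

$$\omega_p(q)\le(v_F+5\delta)|q|$$

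whenever the right side is below $E_0$. This proves (b).

## V. Strong Coupling

At large $U$, only unpaired fermions move with velocity of order $t$. We remove their hopping.

On each bond $\ell=\langle xy\rangle$ write $T_\ell=T_\ell^0+T_\ell^++T_\ell^-$, where the three parts change $Q=\sum_xQ_x$ by $0$, $2$ and $-2$. The part $T_\ell^0$ acts only when exactly one end of the bond is singly occupied, so

$$T^0_\ell=(Q_x+Q_y)\,T^0_\ell\,(Q_x+Q_y).\tag{11}$$

The parts $T^\pm$ are removed to leading order by the usual canonical transformation [14]. The operator $S_\ell=(T_\ell^+-T_\ell^-)/U$ satisfies $[S_\ell,UQ/2]=-T_\ell^+-T_\ell^-$. Let $W$ be the product of the unitaries $e^{S_\ell}$, arranged in $2d$ layers of disjoint bonds. It commutes with $N$, and each local term is conjugated by a bounded number of its factors. Hence

$$WHW^\dagger=\frac U2Q-\mu N+\sum_\ell T^0_\ell+H',\tag{12}$$

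where $H'$ has fixed finite range and terms of norm $O(1/U)$.

Next write $Q_x=\sum_\sigma a^\dagger_{x\sigma}a_{x\sigma}$, now with $a_{x\sigma}=c_{x\sigma}(1-n_{x,-\sigma})$. Under the on-site part of $H$, this operator evolves with the phase $e^{-i\Omega s}$, where $\Omega=U/2-\mu$. For $U\ge16d$ we have $3/8\le\Omega/U\le5/8$. Choose $\hat g_\nu$ equal to one on $[-5/8,-3/8]$ and supported in $[-3/4,-1/4]$, and define

$$\tilde a_{x\sigma}=\int Ug_\nu(Us)\,\alpha_s(a_{x\sigma})\,ds.$$

This operator lowers the energy by at least $U/4$. Since $H\ge0$, it annihilates every vector of energy below $U/4$.

It is also close to $a_{x\sigma}$. Duhamel's formula reads

$$\alpha_s(a)-e^{-i\Omega s}a=i\int_0^se^{-i\Omega(s-s')}\alpha_{s'}([T,a])\,ds'.$$

Together with (6), (7) and $\hat g_\nu(-\Omega/U)=1$, it gives

$$\|\tilde a-a\|_*\le C\int U|g_\nu(Us)|\,|s|\,e^{\Lambda\varphi(|s|)}ds\le C/U.\tag{13}$$

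Put $\tilde Q_x=\sum_\sigma\tilde a^\dagger_{x\sigma}\tilde a_{x\sigma}$, take $E_0=1$, and let

$$V=\sum_\ell V_\ell,\qquad V_\ell=(\tilde Q_x+\tilde Q_y)\,T^0_\ell\,(\tilde Q_x+\tilde Q_y).$$

Each $V_\ell$ annihilates the low-energy vectors exactly. On the other hand, (11) and (13) imply $\|WV_\ell W^\dagger-T_\ell^0\|_*\le C/U$. By (12), $WH^\nu W^\dagger$ therefore consists of on-site terms and terms with $\|\cdot\|_*\le C/U$.

Thus (5) applies with $J=C/U$. For $|s|\le2U$ it bounds the anticommutators by $Ce^{-3\varphi(|x-y|)}$. Undoing $W$ changes only the constant, because $W\gamma_xW^\dagger$ is an odd polynomial in a bounded number of nearby Majorana operators. By (8),

$$D(2U,r)\le Ce^{-2\varphi(r)}\le2e^{-\varphi(r)}\qquad\text{for }r\ge r_0,$$

where $r_0\ge1$ depends only on $d$.

This is (9) with $s_*=U$ and $w=r_0/U$, and Lemma 1 gives $w'=C_d/U$. The criterion shows that $\min(\omega_p,1)$ is Lipschitz with this constant. Since $\omega_p(0)=0$ and $|q|\le\pi\sqrt d$, the cutoff at 1 is never reached once $U$ exceeds some $U_1(d)$. Restoring $t$,

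$$|\omega_p(q)-\omega_p(q')|\le C_d\,\frac{t^2}U\,|q-q'|\qquad(U\ge U_1t),\tag{14}$$

at every filling.

## VI. Crossover

For arbitrary $U$ we take $V=0$. On-site terms do not enter (5), so (5) and (8) give (9) with $s_*=1$ and with $w$ depending only on $d$. The criterion then holds for every $E_0\ge1$, and $\omega_p$ is Lipschitz with constant $C_dt$. Using this for $U<U_1t$ and (14) for larger $U$ proves (a). All the Lipschitz bounds were proved for each $\omega_u$, so (c) follows from Sec. III A. This completes the proof of the theorem.

If the lowest feature of the pair spectrum is a sound mode of velocity $c$, the theorem says that

$$\limsup_{U\to0}c\le v_F,\qquad c\le C_d\min(t,t^2/U).$$

We can compare this with the RPA result (1). At weak coupling the bound agrees with the RPA value in one dimension. For a spherical Fermi surface it is larger by a factor $\sqrt d$. At strong coupling it has the RPA dependence on $t$ and $U$, but it lacks the factor $\sqrt f$ of the dilute limit.

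The order $t^2/U$ in (14) is the best that a bound of this kind, uniform in the filling, can give. The proof of the Lipschitz property also applies to the empty lattice. There $\omega_p$ is the two-body bound-state band, equal to $(4t^2/U)\sum_i(1-\cos q_i)$ to leading order.

## VII. Conclusion

We have shown that the attractive Hubbard model has gapless pair excitations with at most linear dispersion throughout the crossover, at all fillings and in all dimensions. The slope is bounded by the Fermi velocity in the BCS limit and by a multiple of $t^2/U$ in the Bose limit. Neither an approximation scheme nor a condensate is needed for this.

Several questions remain. A linear lower bound on the spectrum would be a form of the Landau criterion and needs different ideas, as does an estimate of the weight near the threshold. We have not optimized $C_d$ or recovered the factor $\sqrt f$, and our statement about the density requires long-range order. The charged system treated in Ref. [2] is outside our method, which relies on a short-range attraction.

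## Appendix A

We first work on a finite box at finite $\beta$. After a change of signs depending only on $N_\uparrow$, the Fock space is a product of two spinless Fock spaces, with $b_x^\dagger=c_x^\dagger\otimes c_x^\dagger$ and $b_x=c_x\otimes c_x$. A Trotter step is

$$e^{-\epsilon H_0}\prod_x(1+\lambda b_x^\dagger b_x),\qquad\lambda=e^{\epsilon U}-1>0,$$

where $H_0$ is quadratic and acts on both factors by the same real matrix $h$.

Expand in $\lambda$. Each term of a correlation function is a product of two real traces, one for each spin. If only pair operators are inserted, the two traces are equal, so all pair correlations are nonnegative. This includes fact 1. Fact 2 is the Cauchy-Schwarz inequality for the sum of terms [8].

For fact 3, replace each factor $O_i$ in $R(O)$ by $1+z_iO_i$. This gives a polynomial $p(z)$ with nonnegative coefficients and $p(0)=1$. We claim that $p(z)\ne0$ when all ${\rm Re}\,z_i>0$.

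Consider first the trace of any product of factors $e^{-\epsilon H_0}$, $1+zb_x^\dagger$ and $1+zb_x$, each with its own variable $z$. After a particle-hole transformation of the down spins, every factor is, up to a positive constant, the second quantization of a matrix acting on pairs $(y,y')$ of one-particle vectors. The three types act as

$$(y,y')\mapsto(e^{-\epsilon h}y,\ e^{\epsilon h}y'),\qquad y_x\mapsto y_x+zy'_x,\qquad y'_x\mapsto y'_x+zy_x.$$

The trace is proportional to $\det(1+L)$, where $L$ is the product of these matrices.

The first map preserves ${\rm Re}\,(y^\dagger y')$. The other two increase it by ${\rm Re}\,z\,|y'_x|^2$ and ${\rm Re}\,z\,|y_x|^2$. On an eigenvector of $L$ with eigenvalue $-1$, all the increments must vanish. If the first factors to act include both pair operators at every site, this forces $y=y'=0$, so the trace is nonzero. These auxiliary factors can be removed by Hurwitz's theorem, since the trace is positive at $z=0$.

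An interaction factor arises from $(1+zb_x^\dagger)(1+z'b_x)$ on applying $1+\lambda\partial_z\partial_{z'}$ and letting $z,z'\to0$. This preserves the absence of zeros, by the following case of the Lieb-Sokal lemma [10]. Fix all variables in the right half plane, with $\partial_z\partial_{z'}p\neq0$. The quadratic $\zeta\mapsto p(z+\zeta,z'+\zeta)$ has both roots in the open left half plane. Their product is $p/\partial_z\partial_{z'}p$, which therefore cannot equal $-\lambda$. Hurwitz's theorem handles the limit $z,z'\to0$ and the Trotter limit, and the claim follows.

For positive $z_i$, the polynomial $\zeta\mapsto p(\zeta z)$ is even by number conservation, so its zeros are purely imaginary. Hence $p(\zeta z)=\prod_j(1+a_j\zeta^2)$ with $a_j>0$, and

$$p(z)\le\exp\sum_ja_j=\exp\sum_{i<j}z_iz_j\Gamma_{ij}.$$

Keeping only the top coefficient of $p$ gives (3).

All three facts pass to the ground state. Real-time correlations converge by the Lieb-Robinson bound. They are analytic and uniformly bounded for $0<{\rm Im}\,s<\beta$, so imaginary-time correlations converge too. Changing $\mu$ to another allowed value multiplies $R(O)$ by a positive factor fixed by the charge of $O$. This leaves facts 1 and 2 intact and only rescales the weights in (3).

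## Appendix B

### Part I: Proof of Lemma 1

We repeatedly double the time. Linear light cones for power-law interactions were obtained by related concatenation arguments in Ref. [19]. Here we must also keep the almost exponential tail.

Suppose that $D(s,r)\le2e^{-\theta\varphi(r-\rho)}$ for $r\ge\rho$, where $\rho\ge1$. For $|s'|\le s$, write $\alpha_{s'}(\gamma_x)$ as a sum over $i\ge0$ of odd operators, supported within distance $\rho+i+1$ of $x$ and of norm at most $2e^{-\theta\varphi(i)}$. Do the same for $\alpha_{-s'}(\gamma_y)$. Pieces with disjoint supports anticommute, so subadditivity gives

$$\|\{\alpha_{2s'}(\gamma_x),\gamma_y\}\|\le8\sum_{m\ge|x-y|-2\rho-2}(m+1)e^{-\theta\varphi(m)}.$$

By (8) and $\varphi(m)\ge\sqrt m$, for $0<\kappa<\theta$ and $l\ge0$,

$$D(2s,\,2\rho+2+l)\le e^{-(\theta-\kappa)\varphi(l)}\;C\sum_{m>l}(\rho+m)^{d+1}e^{-\kappa\sqrt m}.$$

The factor $C\sum_{m>l}$ is at most one once $l\ge C'\kappa^{-2}\log^2(2\rho/\kappa)$. The hypothesis therefore holds at time $2s$, with $\theta$ replaced by $\theta-\kappa$ and $\rho$ replaced by

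$$2\rho+2+C'\kappa^{-2}\log^2(2\rho/\kappa).$$

Start from $s_0\in[s_*,2s_*]$, $\theta=1$ and $\rho_0=ws_0$, and take $\kappa=1/(4k^2)$ at step $k$. Then $\theta$ stays above $1/2$. By induction $\log\rho_k\le\log\rho_0+Ck$. Summing the increments of $2^{-k}\rho_k$ gives $2^{-k}\rho_k\le\rho_0+C_d\log^2(2\rho_0)$. Every $s\ge s_*$ is of the form $2^ks_0$, and the lemma follows.

### Part II: Proof of Lemma 2

Extend $u$ periodically in $q$ to $\mathbb R^n$, where $n=d+1$, and write $y=(q,E)$. Call a vector *steep* if its $q$ component exceeds $v$ times its $E$ component in modulus.

We first show that no closed ball can meet ${\rm supp}\,u$ in just one point $y_*$, lying on its boundary, if $|E_*|<E_0$ and the normal at $y_*$ is steep. Suppose that one does. Move its center to the origin, which multiplies $F_\nu$ by a phase, and let $R=|y_*|$.

Take a small closed ball $\mathcal B$ about $y_*$, consisting of steep vectors and lying in the strip where $u_\nu=u$. There are cutoff functions $\chi_\nu$ supported in $\mathcal B$ and equal to one on a fixed neighborhood of $y_*$, whose derivatives of order $j\le\nu$ are bounded by $(C\nu)^j$ [18]. For small $\delta>0$, that neighborhood contains the part of ${\rm supp}\,u$ with $|y|^2\le R^2+\delta$.

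Fix $\zeta\in\mathbb R^n$ and put $\chi=\chi_\nu e^{i\zeta\cdot y}$. Let $\sigma_\nu$ be the image of the measure $\chi u$ under $y\mapsto|y|^2$. Below $R^2+\delta$ it equals a measure $\sigma$ that is independent of $\nu$ and vanishes below $R^2$. With $\xi=(-x,s)$, its Fourier transform is

$$\hat\sigma_\nu(\lambda)=(2\pi)^{-n}\sum_x\int ds\,F_\nu(x,s)\,I(\xi),\qquad I(\xi)=\int\chi(y)\,e^{i\lambda|y|^2-i\xi\cdot y}\,dy.$$

Let $|\lambda|\ge\nu\log\nu$, and split the sum and integral into two regions.

If $\xi/2\lambda\in\mathcal B$, then $|x|\ge v|s|$ and $|x|\ge c|\lambda|$. This region has volume $O(|\lambda|^n)$, and in it $|F_\nu|\le C(C\nu\log\nu/|\lambda|)^{\kappa\nu}$.

If $\xi/2\lambda\notin\mathcal B$, we complete the square to obtain

$$|I(\xi)|=(\pi/|\lambda|)^{n/2}\,\big|(e^{i\nabla^2/4\lambda}\chi)(\xi/2\lambda)\big|.$$

Expand the exponential in powers of $1/\lambda$ up to order $k=\lfloor\nu/4\rfloor$. Every term vanishes outside $\mathcal B$. The remainder is at most $(4|\lambda|)^{-k}/k!$ times $\int|\xi'|^{2k}|\hat\chi(\xi')|\,d\xi'\le(C\nu)^{2k+n+1}$. Hence $|I|\le(C\nu/|\lambda|)^k$. Integration by parts also gives $|I|\le C|\lambda|^{2n+2}(1+|\xi|)^{-2n-2}$. The geometric mean of these two bounds is summable over $\xi$.

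Altogether there is a $\kappa'>0$ such that, for large $\nu$ and $|\lambda|\ge C\nu\log\nu$,

$$|\hat\sigma_\nu(\lambda)|\le C|\lambda|^{n+1}\big(C\nu\log\nu/|\lambda|\big)^{\kappa'\nu}.$$

Also $|\hat\sigma_\nu|\le C$ for all $\lambda$. Given a large $j$, choose $\nu=\lceil(j+n+3)/\kappa'\rceil$. Then $\int|\lambda|^j|\hat\sigma_\nu|\,d\lambda\le(Cj\log j)^j$. So $\sigma$ has a smooth density whose $j$th derivative obeys the same bound.

Since $\sum_j1/(j\log j)$ diverges, the Denjoy-Carleman theorem [18] says that such a function vanishes identically if it vanishes on an interval. Thus $\sigma=0$. In particular $\int_{|y|^2<R^2+\delta}e^{i\zeta\cdot y}\,du=0$ for every $\zeta$. Hence $u$ vanishes near $y_*$, a contradiction.

Now let $0<E_1<\min(\omega_u(q_0),E_0)$, so that the segment $q=q_0$, $|E|\le E_1$ misses ${\rm supp}\,u$. For $\epsilon>0$ and $0<\vartheta<1$, consider the compact convex sets

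$$v|q-q_0|\le\vartheta\Big(\sqrt{E_1^2+\epsilon^2}-\sqrt{E^2+\epsilon^2}\Big).$$

For small $\vartheta$ they miss ${\rm supp}\,u$. A first contact as $\vartheta$ grows would occur off the segment, where the boundary is smooth with a steep normal. A small inscribed ball would then touch ${\rm supp}\,u$ in the way just excluded. So there is no contact.

Letting $\vartheta\uparrow1$ and $\epsilon\downarrow0$ shows that the double cone $|E|+v|q-q_0|<E_1$ misses ${\rm supp}\,u$. Therefore $\omega_u(q)\ge\min(\omega_u(q_0),E_0)-v|q-q_0|$, which proves the lemma.
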